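# The gapless adiabatic theorem under a non-resonance condition, with the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmid proved an adiabatic theorem without spectral gap for non-semisimple eigenvalues of Banach space generators. We remove its resolvent hypotheses and replace its spectral hypothesis by a condition on imaginary eigenvalues only. For finite-rank projections, the generator needs no time regularity beyond uniform well-posedness. In reflexive spaces we obtain norm convergence for projections of any rank with compact derivative, including projections onto continuous spectrum. We also prove that the rate known for semisimple eigenvalues holds for Jordan blocks of every size, and that this rate is optimal. Counterexamples show the limits of the remaining hypotheses.

## 1. Setting and known results

Let $X$ be a complex Banach space, $I=[0,1]$, $\Delta=\{(t,s):0\le s\le t\le1\}$ and $\|F\|_\Delta=\sup_\Delta\|F(t,s)\|$. Operator integrals are taken in the strong sense. Constants $C$ never depend on $\varepsilon$.

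An operator function $B$ belongs to $W^{1,p}_*$ if $B(t)x=B(0)x+\int_0^tB'(r)x\,dr$ for all $x$, where $B'(\cdot)x$ is strongly measurable and $\|B'\|$ has an $L^p$ majorant. It belongs to $W^{2,p}_*$ if also $B'\in W^{1,p}_*$. The product and inverse rules hold in these classes [S2, Lemma 2.2].

Our standing assumptions are the following.

**(W)** Each $A(t)$ generates a $C_0$-semigroup $S_t$ with $\|S_t(\tau)\|\le M$. For every $\varepsilon\in(0,1]$ there is a strongly continuous evolution family $U_\varepsilon$ with $\|U_\varepsilon\|_\Delta\le M$ such that, for $x\in D(A(s))$, the function $u=U_\varepsilon(\cdot,s)x$ is a $C^1$ solution of $\varepsilon u'=A(t)u$, $u(s)=x$. The domains may depend on $t$.

**(P)** $P\in W^{1,1}_*$ is a family of projections with $P(t)A(t)\subset A(t)P(t)$ for all $t$.

Some results also use:

**(R)** $R(t)=(1-A(t))^{-1}$ belongs to $W^{1,1}_*$.

Put $Q=1-P$, and let $A_P,A_Q$ be the parts of $A$ in $PX,QX$. Differentiating $P=3P^2-2P^3$ shows that we may choose $P'$ so that $P'=QP'P+PP'Q$ everywhere, and we do so. Set $K=P'P-PP'$.

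Let $V_\varepsilon$ be Kato's adiabatic evolution [K], generated by $\varepsilon^{-1}A+K$. We define it by the Dyson series, so it always exists. It satisfies $P(t)V_\varepsilon(t,s)=V_\varepsilon(t,s)P(s)$; see Section 3.

### Previous results

Gapless adiabatic theorems for skew-adjoint generators are due to Avron–Elgart [AE], Bornemann [B] and Teufel [T]. Weakly semisimple eigenvalues in Banach spaces were treated in [AFGG] and [S0]. The most general result I know is Schmid's [S1, Theorem 4.3], refined in [S2, Theorem 4.2]. It assumes:

* **(H1)** The $A(t)$ have a common domain $D$, are $(M,0)$-stable in Kato's sense, and are $W^{1,\infty}_*$ as maps $D\to X$ ($W^{1,1}_*$ in [S2]). This implies (W) and (R).
* **(H2)** $P$ commutes with $A$, has finite rank and is strongly $C^1$.
* **(H3)** There is an eigenvalue curve $\lambda$ such that, for a.e. $t$, $A_P-\lambda$ is nilpotent and $A_Q-\lambda$ is injective with dense range.
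* **(H4)** For all $t$ and $0<\delta\le\delta_0\le 1$, the point $\lambda(t)+\delta e^{i\vartheta(t)}$ lies in $\rho(A(t))$, and
$$G_\delta:=(\lambda+\delta e^{i\vartheta}-A)^{-1}Q\quad\text{satisfies}\quad\|G_\delta\|\le M_0/\delta .$$
In [S1], and in our use of (H4), $\lambda$ and $e^{i\vartheta}$ are Lipschitz.

The conclusion is $\sup_t\|(U_\varepsilon-V_\varepsilon)(t,0)P(0)\|\to0$. The factor $P(0)$ can be dropped if $X$ is reflexive and $P$ is norm $C^1$. For projections of infinite rank, [S1] obtains strong convergence only in the semisimple case. The versions for varying domains ([S1, Theorem 5.4], [S3, Theorem 3.4]) also require an estimate on the time derivative of the resolvent.

For rates, let $\eta$ satisfy
$$\eta(\delta)\ge\max\Big\{\delta,\ \int_0^1\delta\|G_\delta P'P\|\,dt,\ \int_0^1\delta\|PP'G_\delta\|\,dt\Big\}.\tag{1.1}$$
If $P\in W^{2,\infty}_*$, $\eta(0+)=0$ and the order of nilpotence is at most $m$, then [S1, Theorem 4.4] bounds the error by
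$$C\,\tilde\eta^{\circ m}\big(\varepsilon^{2/(m(m+1))}\big),\qquad\tilde\eta(\delta)=\eta(\sqrt\delta),\tag{1.2}$$
where $\circ m$ denotes $m$-fold composition. See also [S2, §4.2].

## 2. New results

**Definition.** A bounded operator $L$ is *non-resonant* for a generator $A$ if
$$L\ker(A-\mu)\subset\overline{\operatorname{ran}}(A-\mu)\qquad\text{for all }\mu\in i\mathbb R .$$

**Theorem 1.** Assume (W) and (P).

**(a)** Let $X$ be arbitrary and $P$ of finite rank. If $P'(t)P(t)$ is non-resonant for $A(t)$ for a.e. $t$, then
$$\sup_\Delta\|(U_\varepsilon-V_\varepsilon)(t,s)P(s)\|\to0\qquad(\varepsilon\to0).$$
Non-resonance holds whenever $A_Q(t)-\mu$ has dense range for each imaginary eigenvalue $\mu$ of $A_P(t)$.

**(b)** Suppose that $X$ is reflexive and (R) holds, or that the $A(t)$ are skew-adjoint on a Hilbert space. Let $P$ have any rank, and let $P'$ be Bochner integrable with values in the compact operators. (If $P$ has finite rank, $P'$ can always be so chosen.) If $K(t)$ is non-resonant for $A(t)$ for a.e. $t$, then
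$$\|U_\varepsilon-V_\varepsilon\|_\Delta\to0 .$$
Non-resonance holds whenever $A_P(t)$ and $A_Q(t)$ have no common imaginary eigenvalue.

Theorem 1 contains both parts of Schmid's theorem. It drops (H4), the eigenvalue curve and the nilpotence, and it weakens $C^1$ regularity of $P$ to $W^{1,1}_*$. Part (a) also replaces (H1) by (W), and part (b) drops finite rank. Two newly covered situations are:

* eigenvalues in the interior of $\sigma(A(t))$, where (H4) is impossible;
* arbitrary spectral projections $P(t)=\mathbf 1_{\Omega(t)}(H(t))$ of self-adjoint operators, with $A=-iH$ and $P'$ as in (b), such as a Fermi projection that cuts through continuous spectrum.

The next theorem treats non-semisimple eigenvalues of infinite multiplicity, without compactness.

**Theorem 2.** Assume (W), (P) and (R), with $X$ arbitrary. Suppose that, for a.e. $t$, the operator $P'(t)P(t)$ is non-resonant and $P(t)X\subset\ker(A(t)-\lambda(t))^{m(t)}$ for some $\lambda(t)\in\mathbb C$ and $m(t)\in\mathbb N$. Then
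$$\sup_{t}\|(U_\varepsilon-V_\varepsilon)(t,0)P(0)x\|\to0\qquad\text{for every }x\in X.$$

**Theorem 3.** Assume (W), (P), (H4) and (1.1), with $R\in W^{1,\infty}_*$ and $P\in W^{2,\infty}_*$. Suppose $P(t)X\subset\ker(A(t)-\lambda(t))^m$ for all $t$. Then
$$\|U_\varepsilon-V_\varepsilon\|_\Delta\le C\,\eta(\sqrt\varepsilon)\qquad(0<\varepsilon\le\delta_0^2).$$

These hypotheses follow from those of [S1, Theorem 4.4]. For $\eta(\delta)=c\delta^\beta$, the exponent of $\varepsilon$ in (1.2) is $\frac{2}{m(m+1)}(\beta/2)^m$. Theorem 3 gives $\beta/2$ for every $m$. For $m=2$ and $\beta=1$, this improves $\varepsilon^{1/12}$ to $\varepsilon^{1/2}$.

In the last theorem, $\omega$ is any nondecreasing modulus of continuity with $\omega(h)/h\to\infty$ as $h\to0$, for example $h^\alpha$ with $0<\alpha<1$.

**Theorem 4 (sharpness).**

1. Theorem 1 fails if $P\in W^{1,1}_*$ is replaced by $\|P(t)-P(s)\|\le C\omega(|t-s|)$: even $\sup_\Delta\|Q(t)U_\varepsilon(t,s)P(s)\|$ need not tend to zero. This happens for $C^\infty$ skew-adjoint $2\times2$ matrices with a single eigenvalue crossing.
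2. For each $\beta\in(0,1)$, the exponent $\beta/2$ above is optimal.
3. Theorem 1(b) fails if compactness of $P'$ is dropped, if reflexivity is dropped, or if (R) is replaced by $\|R(t)-R(s)\|\le C\omega(|t-s|)$.
4. Non-resonance is necessary along regular eigenvector branches. Precisely, assume (W), (P) and $\|U_\varepsilon-V_\varepsilon\|_\Delta\to0$. On a subinterval, let $\mu$ be continuous and imaginary, and let $x,x^*$ be $W^{1,1}$ functions with $Ax=\mu x$ and $A^*x^*=\mu x^*$ (Banach adjoint). Then $\langle x^*,Kx\rangle=0$ a.e. on that interval.

**Method.** To prove Theorem 1 we freeze the generator on windows of length $\varepsilon T$ and apply an operator-norm ergodic theorem. Time slicing and ergodic theorems were used for self-adjoint operators and finite-rank projections by Fishman and Soffer [FS]. The reduction (3.2) to a first-order term is a standard averaging device; compare [BFGY]. Theorem 3 rests on the observation that a Jordan block forces damping, which makes its integrated effect small.

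## 3. Preliminaries

We often omit the index $\varepsilon$. Let $L$ be a strongly measurable operator function whose norm has an integrable majorant. Define
$$J[L](t,s)=\int_s^tU(t,r)L(r)U(r,s)\,dr .$$
The Dyson series gives an evolution family $U^L$, bounded uniformly in $\varepsilon$, with
$$U^L(t,s)-U(t,s)=\int_s^tU(t,r)L(r)U^L(r,s)\,dr=\int_s^tU^L(t,r)L(r)U(r,s)\,dr.\tag{3.1}$$
By Gronwall's lemma, the first equation determines each orbit $U^L(\cdot,s)x$ uniquely. By definition $V=U^K$.

Inserting the first equation into itself and using Fubini's theorem gives
$$U^L(t,s)-U(t,s)=J[L](t,s)+\int_s^tJ[L](t,q)L(q)U^L(q,s)\,dq .$$
Hence
$$\|U^L-U\|_\Delta\le C\|J[L]\|_\Delta.\tag{3.2}$$

**Lemma 5.** Let $y\in W^{1,1}([s,t],X)$, with $y(r)\in D(A(r))$ for all $r$ and $\sup_r\|A(r)y(r)\|<\infty$. Then
$$y(t)-U(t,s)y(s)=\int_s^tU(t,r)\big(y'(r)-\varepsilon^{-1}A(r)y(r)\big)\,dr .$$

*Proof.* The function $g(r)=U(t,r)y(r)$ is continuous, and for $h>0$
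$$g(r+h)-g(r)=U(t,r+h)\big[y(r+h)-y(r)\big]-U(t,r+h)\big[U(r+h,r)-1\big]y(r).$$
For every $r<t$, $h^{-1}[U(r+h,r)-1]y(r)\to\varepsilon^{-1}A(r)y(r)$. So, for fixed $a$, the continuous function $\|g(r)-g(a)\|-M\int_a^r\|y'\|$ has upper right Dini derivative at most $c=M\varepsilon^{-1}\sup\|Ay\|$ everywhere. It is therefore at most $c(r-a)$, and $g$ is absolutely continuous.

The right derivative of $g$ exists a.e. and equals the stated integrand, which is thus measurable and integrable. Applying linear functionals gives the formula. ∎

In particular, under (H2) the classical solutions of $u'=(\varepsilon^{-1}A+K)u$ are orbits of $V$. So our comparison evolution agrees with those of [S1, S2].

Suppose $B\in W^{1,1}_*$ preserves $D(A(t))$ and $BA-AB=\Theta$ on $D(A(t))$ for all $t$, where $\Theta$ is a strongly continuous family of bounded operators. Lemma 5, applied to $y(r)=B(r)U(r,s)x$ with $x\in D(A(s))$, gives
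$$B(t)U(t,s)-U(t,s)B(s)=J[B'+\varepsilon^{-1}\Theta](t,s).\tag{3.3}$$

Take $B=P$, so that $\Theta=0$, and let $v=V(\cdot,s)x$. By (3.1), (3.3) and Fubini's theorem,
$$P(t)v(t)=U(t,s)P(s)x+\int_s^tU(t,r)(P'+PK)(r)v(r)\,dr .$$
Since $P'+PK=P'P=KP$, uniqueness in (3.1) yields
$$Z(t,s):=V(t,s)P(s)=P(t)V(t,s)=U^{P'P}(t,s)P(s).\tag{3.4}$$
In particular $Z(t,s)=Z(t,r)Z(r,s)$ for $s\le r\le t$.

## 4. Freezing the generator

Fix $q\in[0,1)$ and $0\le\sigma\le\tau$. Write $S=S_q$ and
$$\Phi_\varepsilon(\tau,\sigma)=U_\varepsilon(q+\varepsilon\tau,q+\varepsilon\sigma).$$
The following lemma is of Trotter–Kato type. Its first part needs only (W).

**Lemma 6.** As $\varepsilon\to0$, the difference $D_\varepsilon=\Phi_\varepsilon(\tau,\sigma)-S(\tau-\sigma)$ satisfies:

1. $D_\varepsilon\to0$ strongly.
2. Under (R), $\|D_\varepsilon R(q)^2\|\to0$ and $\|R(q)^2D_\varepsilon\|\to0$.
3. If $X$ is reflexive and (R) holds, or if all $A(t)$ are skew-adjoint, then $D_\varepsilon^*\to0$ strongly.

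*Proof.* (1) For $x\in D(A(q))$ put $y(r)=U_1(r,q)x$, the solution for $\varepsilon=1$. Then $y$ is $C^1$, and $A(r)y(r)=y'(r)\to A(q)x$ as $r\downarrow q$. Apply Lemma 5 to $\phi((r-q)/\varepsilon)y(r)$, where $\phi\in C^1[\sigma,\tau]$ is scalar. For $z(\rho)=\phi(\rho)x$ this gives
$$z(\tau)-\Phi_\varepsilon(\tau,\sigma)z(\sigma)-\int_\sigma^\tau\Phi_\varepsilon(\tau,\rho)\big(z'(\rho)-A(q)z(\rho)\big)\,d\rho\longrightarrow0 .$$
Finite sums of such $z$ are dense in $C^1([\sigma,\tau],D(A(q)))$, where $D(A(q))$ carries the graph norm. The left side is a linear map of $z$ on this space, bounded uniformly in $\varepsilon$. So the convergence holds for all $z$ in the space. Taking $z(\rho)=S(\rho-\sigma)x$ gives $D_\varepsilon x\to0$ on the dense set $D(A(q)^2)$.

(2) Let $x\in X$, $\rho=(r-q)/\varepsilon$, $z(\rho)=S(\rho-\sigma)R(q)x$ and $y(r)=R(r)z(\rho)$. Using $AR=R-1$, we get
$$\varepsilon y'(r)-A(r)y(r)=\varepsilon R'(r)z(\rho)+\big(R(q)-R(r)\big)S(\rho-\sigma)x .$$
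Lemma 5 and the norm continuity of $R$ now give $\|D_\varepsilon R(q)^2\|\to0$. By (3.3) with $B=R$, the commutator of $R(q)$ with $\Phi_\varepsilon(\tau,\sigma)$ tends to zero in norm. This gives the second limit.

(3) In the first case $(R(q)^*)^2$ has dense range, because $R(q)^2$ is injective and $X$ is reflexive. The claim follows from (2). In the second case $\Phi=\Phi_\varepsilon(\tau,\sigma)$ is an isometry and $W=S(\tau-\sigma)$ is unitary. Thus $D_\varepsilon^*=-\Phi^*D_\varepsilon W^*$, which tends to zero strongly by (1). ∎

## 5. An ergodic theorem in operator norm

Let $S$ be a $C_0$-semigroup with generator $A$ and bound $M$. Put
$$\mathcal M_T[L]=\frac1T\int_0^TS(T-\sigma)LS(\sigma)\,d\sigma,\qquad\mathcal C_T^\mu=\frac1T\int_0^Te^{-\mu\sigma}S(\sigma)\,d\sigma\quad(\mu\in i\mathbb R).$$
Since $\|\mathcal C^\mu_T(A-\mu)x\|\le(M+1)\|x\|/T$, we have $\mathcal C_T^\mu\to0$ strongly on $\overline{\operatorname{ran}}(A-\mu)$ as $T\to\infty$.

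For reflexive $X$ we use two classical theorems.

* **Mean ergodic theorem** [EN, §V.4]. $X=\ker(A-\mu)\oplus\overline{\operatorname{ran}}(A-\mu)$, and $\mathcal C_T^\mu$ converges strongly to the projection $E_\mu$ onto the first summand. Applied to the adjoint semigroup, it also gives $(\mathcal C_T^\mu)^*\to E_\mu^*$ strongly.
* **Jacobs–de Leeuw–Glicksberg decomposition** ([EN, §V.2], [EFNS]). $X=X_r\oplus X_s$ with closed summands. Here $X_r$ is the closed span of the eigenvectors with imaginary eigenvalues, and for $y\in X_s$ and $x^*\in X^*$,
$$f_T(x^*):=\frac1T\int_0^T|\langle x^*,S(\sigma)y\rangle|\,d\sigma\to0 .\tag{5.1}$$

**Lemma 7.** Let $L$ be non-resonant for $A$. Then $\|\mathcal M_T[L]\|\to0$ as $T\to\infty$ in each of these cases:

* (a) $L=LP$ for a finite-rank projection $P$ commuting with $S$;
* (b) $X$ is reflexive and $L$ is compact.

*Proof.* (a) We have $\mathcal M_T[L]=\mathcal M_T[L]P$, so it suffices to test on vectors spanning $PX$. Since $S$ is bounded, $PX$ is spanned by vectors with exponentially decaying orbits and by eigenvectors with imaginary eigenvalues. For the former, $\mathcal M_T[L]x=O(1/T)$. If $Ax=\mu x$ with $\mu\in i\mathbb R$, then $\mathcal M_T[L]x=e^{\mu T}\mathcal C_T^\mu Lx\to0$ by non-resonance.

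(b) Let $\Pi$ be the projection onto $X_r$ along $X_s$. We treat $(1-\Pi)L$ and $\Pi L$ separately.

*Step 1: (5.1) is uniform for $\|x^*\|\le1$.* This is the Jones–Lin theorem [JL] in continuous time, and we include the argument. Let $\Omega$ be the ball of radius $M$ in $X^*$, with the weak\* topology. The functions $f_n$, $n\in\mathbb N$, are continuous on $\Omega$, uniformly bounded, and tend to zero pointwise. Hence they tend to zero weakly in $C(\Omega)$. Given $\delta>0$, Mazur's theorem provides a finite convex combination $f$ of them with $f\le\delta$ on $\Omega$. Uniformly for $\|x^*\|\le1$,
$$f_T(x^*)=\frac1T\int_0^Tf(S(\rho)^*x^*)\,d\rho+O(1/T)\le\delta+O(1/T).$$

*Step 2: the operator $(1-\Pi)L$.* Choose a finite $\delta$-net $y_1,\dots,y_k\in X_s$ for the image under $(1-\Pi)L$ of the ball of radius $M$. For unit vectors $x,x^*$,
$$|\langle x^*,S(T-\sigma)(1-\Pi)LS(\sigma)x\rangle|\le M\delta+\sum_j|\langle x^*,S(T-\sigma)y_j\rangle| .$$
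By Step 1, $\|\mathcal M_T[(1-\Pi)L]\|\to0$.

*Step 3: the operators $E_\mu L$.* Non-resonance says that $E_\mu LE_\mu=0$. Therefore
$$\mathcal M_T[E_\mu L]=e^{\mu T}E_\mu L(\mathcal C_T^\mu-E_\mu).$$
This tends to zero in norm, because $(\mathcal C_T^\mu-E_\mu)^*\to0$ strongly and $L^*$ is compact.

*Step 4: the operator $\Pi L$.* Given a finite set $F\subset i\mathbb R$, there are trigonometric polynomials $p(\sigma)=\sum_\mu c_\mu e^{-\mu\sigma}\ge0$ with $c_0=1$ and with $c_\mu$ arbitrarily close to $1$ for $\mu\in F$. These are the Bochner–Fejér kernels: take a product of Fejér kernels over a $\mathbb Z$-basis of the group generated by $F$.

The operator $Y=\sum c_\mu E_\mu$ is the strong limit of $\frac1T\int_0^Tp(\sigma)S(\sigma)\,d\sigma$. So $\|Y\|\le M$, $Y$ vanishes on $X_s$, and $Y=c_\mu$ on $\ker(A-\mu)$. Such operators therefore approximate $\Pi$ uniformly on compact sets. Hence $\Pi L$ is a norm limit of finite linear combinations of the $E_\mu L$. Step 3 and the bound $\|\mathcal M_T[B]\|\le M^2\|B\|$ finish the proof. ∎

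## 6. Proofs of Theorems 1 and 2

**Proposition 8.** Assume (W). Let $L$ be Bochner integrable in operator norm, with $L(t)$ non-resonant for $A(t)$ for a.e. $t$. Then $\|J[L]\|_\Delta\to0$ as $\varepsilon\to0$ in each of these cases:

* (a) $L=LP$, where $P$ has finite rank and satisfies (P);
* (b) $L(t)$ is compact a.e., and the hypothesis of Lemma 6(3) holds.

*Proof.* Fix $T>0$. We first show that, for a.e. $q$ and all $\sigma\in[0,T]$,
$$\Phi_\varepsilon(T,\sigma)L(q)\Phi_\varepsilon(\sigma,0)\to S_q(T-\sigma)L(q)S_q(\sigma)\quad\text{in norm}.\tag{6.1}$$
As $L(q)$ is compact, Lemma 6(1) gives $\Phi_\varepsilon(T,\sigma)L(q)\to S_q(T-\sigma)L(q)$ in norm. It remains to show $L(q)\Phi_\varepsilon(\sigma,0)\to L(q)S_q(\sigma)$ in norm. In case (b) this follows from Lemma 6(3) by taking adjoints. In case (a), (3.3) with $B=P$, Lemma 6(1) and finite rank give, in norm,
$$P(q)\Phi_\varepsilon(\sigma,0)=\Phi_\varepsilon(\sigma,0)P(q)+o(1)=P(q)S_q(\sigma)+o(1).$$
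This proves (6.1).

Put $h=\varepsilon T<1$. Let $\kappa(h)$ be the supremum of $\int\|L\|$ over intervals of length at most $h$, so that $\kappa(h)\to0$. If $t-s\le h$, then $\|J[L](t,s)\|\le M^2\kappa(h)$. Otherwise Fubini's theorem gives
$$\int_s^{t-h}U(t,q+h)\,\frac{J[L](q+h,q)}h\,U(q,s)\,dq=\int_s^tw(r)U(t,r)L(r)U(r,s)\,dr,$$
where $0\le w\le1$ and $w=1$ on $[s+h,t-h]$. Consequently
$$\|J[L]\|_\Delta\le2M^2\kappa(h)+M^2\int_0^{1-h}\big\|h^{-1}J[L](q+h,q)\big\|\,dq.$$

Now
$$h^{-1}J[L](q+h,q)=\frac1T\int_0^T\Phi_\varepsilon(T,\sigma)L(q+\varepsilon\sigma)\Phi_\varepsilon(\sigma,0)\,d\sigma .$$
At each Lebesgue point $q$ of $L$ satisfying (6.1), this converges in norm to $\mathcal M_T^q[L(q)]$, the mean formed with $S_q$. Its norm is at most $M^2h^{-1}\int_q^{q+h}\|L\|$, and these majorants converge in $L^1$. (Norms of strongly continuous operator functions are lower semicontinuous, hence measurable.) By generalized dominated convergence,
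$$\limsup_{\varepsilon\to0}\|J[L]\|_\Delta\le M^2\int_0^1\|\mathcal M_T^q[L(q)]\|\,dq .$$
The integrand is at most $M^2\|L(q)\|$. By Lemma 7 it tends to zero a.e. as $T\to\infty$. ∎

### Proof of Theorem 1

Suppose first that $P$ has finite rank. The rank is constant by norm continuity. Locally in $t$, choose bases $e_j(t)=P(t)x_j$ and $f_k(t)=P(t)^*x_k^*$ of the ranges of $P(t)$ and $P(t)^*$. Then
$$P=\sum_{j,k}g_{jk}\,e_j\otimes f_k,$$
where $(g_{jk})$ is the inverse of the matrix $(\langle f_k,e_j\rangle)$. All these functions are absolutely continuous in norm. Thus $P'P=\sum g_{jk}(P'e_j)\otimes f_k$ is Bochner integrable. If $X$ is reflexive, then $X^*$ has the Radon–Nikodým property, so $f_k\in W^{1,1}$. In that case $P$ has a Bochner integrable derivative of finite rank, as claimed in (b).

The convergence in (a) follows from Proposition 8(a) with $L=P'P$, together with (3.2) and (3.4). The convergence in (b) follows from Proposition 8(b) with $L=K$, together with (3.2).

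It remains to check the two spectral criteria. If $x\in\ker(A-\mu)$, then $Px$ and $Qx$ also lie in this kernel. Moreover $P'Px\in QX$ and $PP'x=PP'Qx\in PX$. If $Px\ne0$, then $\mu$ is an eigenvalue of $A_P$, and the criterion in (a) gives $QX\subset\overline{\operatorname{ran}}(A-\mu)$. So $P'P$ is non-resonant.

In a reflexive space, the mean ergodic theorem shows that $A_Q-\mu$ has dense range whenever it is injective, and likewise for $A_P-\mu$. Under the criterion in (b), the same argument therefore applies to both $P'P$ and $PP'$. ∎

### Proof of Theorem 2

We may assume $P(t)\ne0$ for all $t$. Let $I_0\subset[0,1)$ be a set of full measure on which the hypotheses hold. For $t\in I_0$, the operator $N=(A-\lambda)P$ is bounded and nilpotent, and
$$S_t(\tau)P=e^{\lambda\tau}e^{\tau N}P.$$
Since $S_t$ is bounded, either $\operatorname{Re}\lambda<0$, or $\operatorname{Re}\lambda=0$ and $N=0$. Let $t_*=\inf\{t\in I_0:\operatorname{Re}\lambda(t)<0\}$, with $t_*=1$ if this set is empty. We split the integral
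$$(V-U)(t,0)P(0)x=\int_0^tU(t,r)K(r)Z(r,0)x\,dr\tag{6.2}$$
at $t_*$.

*Times $r>t_*$.* Choose $q\in I_0$ with $q<r$ and $\operatorname{Re}\lambda(q)<0$. We have $P(q)=R(q)^2(1-A(q))^2P(q)$, and $(1-A(q))^2P(q)$ is bounded. So Lemma 6(2) and (3.1) give $Z(q+\varepsilon T,q)\to S_q(T)P(q)$ in norm. By the product property of $Z$,
$$\limsup_{\varepsilon\to0}\|Z(r,0)\|\le C\|S_q(T)P(q)\|$$
for every $T$, with $C$ independent of $T$. Hence $\|Z(r,0)\|\to0$. By dominated convergence, the part of (6.2) over $r>t_*$ tends to zero uniformly in $t$.

*Times $r\le t_*$, if $t_*>0$.* Almost everywhere on $[0,t_*]$ we have $RP=(1-\lambda)^{-1}P$ with $\lambda$ imaginary. By norm continuity, $RP=cP$ on all of $[0,t_*]$ for a continuous scalar function $c$. This function has no zeros, since $R$ is injective. After a change on a null set, $\lambda$ is therefore continuous and imaginary, and $AP=\lambda P$ on $[0,t_*]$.

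Let $w'=Kw$ with $w(0)=P(0)x$. Then $w=Pw$, by (3.4) with $A=0$. Lemma 5 and uniqueness in (3.1) give
$$Z(r,0)x=\exp\Big(\frac1\varepsilon\int_0^r\lambda\Big)w(r).$$
Apply Proposition 8(a), on the interval $[0,t_*]$ and the space $X\oplus\mathbb C$, to
$$\tilde A=A\oplus\lambda,\qquad\tilde P=0\oplus1,\qquad\tilde L(r)(y,a)=(aK(r)w(r),0).$$
The operator $\tilde L$ is non-resonant a.e., because $Kw=P'Pw\in\overline{\operatorname{ran}}(A-\lambda)$. For $t\le t_*$, the first component of $J[\tilde L](t,0)(0,1)$ is exactly (6.2), which thus tends to zero uniformly. For $t>t_*$, the part of (6.2) over $[0,t_*]$ is $U(t,t_*)$ applied to its value at $t_*$. ∎

## 7. Proof of Theorem 3

We may assume $P\ne0$. Put $\delta=\sqrt\varepsilon$, $\gamma=-\operatorname{Re}\lambda\ge0$ and $N=(A-\lambda)P$. The Lipschitz family $RP+Q$ has the bounded inverse $(1-A)P+Q$ at every point of $I$. Hence $AP$ and $N$ are Lipschitz in norm.

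**Step 1: the nilpotent part is bounded by the damping.** The polynomial $\tau\mapsto e^{\tau N}P=e^{-\lambda\tau}S_t(\tau)P$ has degree less than $m$ and norm at most $Ce^{\gamma\tau}$ for $\tau\ge0$. If $\gamma=0$ it is constant, so $N=0$. Otherwise, Markov's inequality on $[0,1/\gamma]$ bounds its derivative at $0$. In both cases
$$\|N(t)\|\le C\gamma(t).\tag{7.1}$$

**Step 2: integrated decay.** We claim that there is a constant $b$, independent of $\varepsilon$, such that the set $E=\{t:\gamma(t)\ge b\delta\}$ satisfies
$$\int_{E\cap[s,t]}\gamma(r)\big(\|P(r)U(r,s)\|+\|U(t,r)P(r)\|\big)\,dr\le C\varepsilon\qquad\text{on }\Delta.\tag{7.2}$$

Let $T>0$, $q\in E$ and $h=\varepsilon T/\gamma(q)$, and suppose $q+h\le1$. Put $z(r)=S_q((r-q)/\varepsilon)P(q)x$ and $y=Pz$. Then
$$\varepsilon y'-Ay=\varepsilon P'z+P(r)\big[(AP)(q)-(AP)(r)\big]z .$$
Lemma 5, (3.1) and (7.1) give
$$\|Z(q+h,q)\|\le Ce^{-T}(1+T)^{m-1}+C(h+h^2/\varepsilon),$$
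with $C$ independent of $T$ and $b$. Also $h\le T/b$ and $h^2/\varepsilon\le T^2/b^2$.

Let $M_1=\sup_\varepsilon\|Z\|_\Delta$, and let $\ell$ be a Lipschitz constant of $\gamma$. Fix $T$, and then $b$ with $b^2\ge\ell T$, so large that the last bound is at most $1/(2M_1^2)$. Then $\ell h\le\gamma(q)$ for every $q\in E$, so the integral of $\gamma$ over $[q,q+h]\cap I$ is at most $2T\varepsilon$.

Set $\Gamma(s,t)=\int_{E\cap[s,t]}\gamma$. If $\Gamma(s,t)\ge3T\varepsilon$, the point $q=\min(E\cap[s,t])$ must satisfy $q+h<t$. Factoring $Z(t,s)$ through $[q,q+h]$ gives $\|Z(t,s)\|\le\frac12$. Subdividing a general interval, we obtain
$$\|Z(t,s)\|\le2M_1\,2^{-\Gamma(s,t)/(3T\varepsilon)}.$$
Integration gives
$$\int_{E\cap[s,t]}\gamma(r)\big(\|Z(r,s)\|+\|Z(t,r)\|\big)\,dr\le C\varepsilon .$$
Finally, (3.1) and (3.4) show that
$$P(r)U(r,s)=Z(r,s)-\int_s^rZ(r,q)K(q)U(q,s)\,dq,$$
$$U(t,r)P(r)=Z(t,r)-\int_r^tU(t,q)K(q)Z(q,r)\,dq .$$
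Fubini's theorem now yields (7.2).

**Step 3: the commutator equation.** We use the regularized solution from the semisimple theory [T, AFGG] and treat $N$ as an error term. Put
$$G=G_\delta,\quad\zeta=\delta e^{i\vartheta},\quad B_+=GP'P,\quad B_-=PP'G,\quad B=B_++B_- .$$
The function $\psi=\|B_+\|+\|B_-\|$ satisfies $\psi\le C/\delta$ and $\int_0^1\psi\le2\eta(\delta)/\delta$. Since $(A-\lambda)G=\zeta G-Q$, on $D(A)$ we have
$$BA-AB=K-\zeta(B_+-B_-)+B_+N-NB_- .\tag{7.3}$$

To differentiate $G$, put $F=RQ$ and $a=\lambda+\zeta-1$. The resolvent identity gives $(1+aF)^{-1}=1-aG$ and $G=F(1+aF)^{-1}$. Hence $G\in W^{1,\infty}_*$ and
$$G'=(1-aG)F'(1-aG)-a'G^2 .$$
It follows that $\|B'\|\le C\delta^{-1}(1+\psi)$ a.e.

By (3.3) and (7.3),
$$\|J[K]\|_\Delta\le\frac{C\varepsilon}\delta\Big(1+\int_0^1\psi\Big)+C\delta\int_0^1\psi+\|J[B_+N-NB_-]\|_\Delta .$$
The first two terms are at most $C\eta(\delta)$, since $\varepsilon=\delta^2$ and $\delta\le\eta(\delta)$.

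Split the last term according to $E$. Outside $E$, (7.1) gives $\|N\|\le C\delta$, so the contribution is at most $C\delta\int\psi\le C\eta(\delta)$. On $E$, use $N=NP=PN$, (7.1) and (7.2) to bound the contribution by $C\varepsilon\sup\psi\le C\delta$. Thus $\|J[K]\|_\Delta\le C\eta(\delta)$, and (3.2) completes the proof. ∎

## 8. Proof of Theorem 4

We use the following consequence of the assumptions on $\omega$. For every $c>0$ and all sufficiently large $\nu$,
$$\min(h,1/\nu)\le c\,\omega(h)\qquad(0<h\le1).\tag{8.1}$$

### Part 1: regularity of $P$

Let $[s_n,t_n]=[4^{-n},2\cdot4^{-n}]$ for $n\ge1$. Choose real $g_n\in C_c^\infty(s_n,t_n)$ with $\int g_n=\pi/2$, and put
$$w(t)=\sum_n\nu_n^{-1}g_n(t)e^{-i\nu_nt}.$$
For $\nu_n\ge1$, the increments of the $n$th term over distance $h$ are at most $C_n\min(h,1/\nu_n)$, with $C_n$ independent of $\nu_n$. By (8.1) we can let $\nu_n\to\infty$ so fast that $w$ has modulus $\omega$, $|w|\le\frac12$, and $\nu_n^{-1}\int g_n^2\to0$. Let $P(t)$ be the orthogonal projection of $\mathbb C^2$ onto $(\sqrt{1-|w|^2},w)$.

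Take a smooth, locally finite partition of unity $(\phi_n)$ on $(0,1]$, with compact supports and $\phi_n=1$ on $[s_n,t_n]$. Choose $a_n\in(0,1]$ with $a_n\|\phi_nQ\|_{C^n}\le2^{-n}$. Then $A=-i\sum a_n\phi_nQ$ is skew-adjoint and $C^\infty$ on $I$. For $t>0$, $P(t)$ is its eigenprojection for the simple eigenvalue $0$.

For $\varepsilon_n=a_n/\nu_n$, the equation on $[s_n,t_n]$ is $u'=-i\nu_nQu$. For a unit solution, $v=(u_1,e^{i\nu_nt}u_2)$ satisfies
$$v'=ig_n\begin{pmatrix}0&1\\1&0\end{pmatrix}v+O(g_n^2/\nu_n).$$
Since $\int g_n=\pi/2$ and $w(s_n)=w(t_n)=0$, we get $\|Q(t_n)U_{\varepsilon_n}(t_n,s_n)P(s_n)\|\to1$.

### Part 2: the exponent

Let $P(t)$ be the orthogonal projection of $\mathbb C^2$ onto $f_1=(\cos t,\sin t)$, and let $f_2=f_1'$. For $n\ge1$ put
$$\ell_n=2^{-n},\qquad d_n=\frac{\ell_n}{2\pi\lceil\ell_n^{1-1/\beta}\rceil}\asymp\ell_n^{1/\beta}.$$
Define $g(0)=0$ and $g(t)=d_n\sin((t-\ell_n)/d_n)$ on $[\ell_n,2\ell_n]$. This function is Lipschitz and nonzero a.e. Take $A=igQ$, $\lambda=0$ and $\vartheta=0$.

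Fix $\beta'\in(\beta,1)$. Since $|\sin|^{-\beta'}$ is locally integrable, both integrals in (1.1) equal
$$\int_0^1\frac{\delta\,dt}{|\delta-ig|}\le C\sum_n\ell_n\min\{1,(\delta/d_n)^{\beta'}\}\le C\delta^\beta .$$
So Theorem 3 applies with $\eta(\delta)=C\delta^\beta$.

Writing $u=af_1+bf_2$, the equation becomes $a'=b$, $b'=-a+igb/\varepsilon$. Start at $t=\ell_n$ with $(a,b)=(1,0)$, and take $\varepsilon_n=4d_n^2$. On $[\ell_n,2\ell_n]$ we have $|a-1|\le\ell_n$ and $|\varepsilon_n^{-1}\int_r^tg|\le\frac12$. Variation of constants gives
$$\|U_{\varepsilon_n}-V_{\varepsilon_n}\|_\Delta\ge|b(2\ell_n)|\ge\ell_n\cos\tfrac12-\ell_n^2\ge c\,\varepsilon_n^{\beta/2}.$$
Both evolutions are unitary, so the same lower bound holds, up to a factor $2$, for $\sup_t\|(U_{\varepsilon_n}-V_{\varepsilon_n})(t,0)\|$.

### Part 3: the hypotheses of Theorem 1(b)

*Compactness.* Let $P_0(t)$ be the projection of Part 2. On the Hilbert sum $\bigoplus_n\mathbb C^2$, take $P=\bigoplus P_0$ and $A=\bigoplus\frac in(1-P_0)$. Then $A_P$ and $A_Q$ have no common eigenvalue. For fixed $\varepsilon$, the $n$th block of $U_\varepsilon(1,0)$ tends to the identity as $n\to\infty$. Hence $\|Q(1)U_\varepsilon(1,0)P(0)\|\ge\sin1$ for all $\varepsilon$. This also shows that Theorem 2 does not hold in norm.

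The other two examples share a construction. Let $B(t)$ satisfy (W) on a space $Y$, with evolution $W_\varepsilon$, and let $f\in Y^*$. On $\mathbb C\oplus Y$ put $\Xi(p,y)=(f(y),0)$ and
$$A(t)=e^{t\Xi}(0\oplus B(t))e^{-t\Xi},\qquad P(t)=e^{t\Xi}(1\oplus0)e^{-t\Xi}.$$
For $u=e^{t\Xi}(p,y)$, the equation reads $p'=-f(y)$, $\varepsilon y'=By$. So (W) and (P) hold, $P$ is smooth of rank one, and for every unit vector $y$
$$\|P(1)U_\varepsilon(1,0)Q(0)\|\ge\Big|\int_0^1f(W_\varepsilon(r,0)y)\,dr\Big| .\tag{8.2}$$

*Reflexivity.* Take $Y=\ell^1$, $B=\operatorname{diag}(-1/n)$ and $f(y)=\sum y_n$. Then (R) holds. The operator $K$ is non-resonant, since $B$ has dense range and no imaginary eigenvalues. Testing (8.2) on the $n$th unit vector and letting $n\to\infty$ gives the lower bound $1$ for every $\varepsilon$.

*Condition (R).* Take the Hilbert space $Y=\mathbb C\oplus\ell^2$, the functional $f(a,y)=a$, and numbers $\nu_n\ge2^n$. On the domain $\sum\nu_n^2|y_n|^2<\infty$ define
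$$B(t)(a,y)=\Big(-a+\sum_ne^{-i2^n\nu_nt}y_n,\ (i\nu_ny_n)_n\Big).$$
The solutions are $y_n(t)=e^{i\nu_n(t-s)/\varepsilon}y_n(s)$ and $a(t)=e^{-(t-s)/\varepsilon}a(s)+\sum\kappa_ny_n(s)$, where
$$\kappa_n=\frac1\varepsilon\int_s^te^{-(t-r)/\varepsilon}e^{-i2^n\nu_nr}e^{i\nu_n(r-s)/\varepsilon}\,dr,\qquad|\kappa_n|\le\frac2{|1+i\nu_n(1-2^n\varepsilon)|}.$$
For each $\varepsilon$, at most one $n$ has $|1-2^n\varepsilon|<\frac13$. Hence $\sum|\kappa_n|^2\le4+36\sum\nu_n^{-2}$. Data in the domain satisfy $\sum|y_n|<\infty$ and give $C^1$ solutions. The same computation with frozen coefficients bounds the semigroups. Thus (W) holds.

Each $B(t)$ is invertible, so $A_P$ and $A_Q$ have no common eigenvalue. The resolvent $(1-B(t))^{-1}$ depends on $t$ only through the $\ell^2$ vector with entries $e^{-i2^n\nu_nt}/(2-2i\nu_n)$. The increments of the $n$th entry are at most $2^n\min(h,1/\nu_n)$. By (8.1), $R$ has modulus $C\omega$ if $\nu_n$ grows fast enough.

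Now take $\varepsilon=2^{-n}$, $a(0)=0$, and $y(0)$ the $n$th unit vector. Then $a(t)=1-e^{-t/\varepsilon}$, so the right side of (8.2) is at least $1-2^{-n}$.

### Part 4: necessity

Let $k$ be an integrable majorant of $\|K\|$. For $s<t$ in the subinterval put
$$\theta(t,s)=\exp\Big(\frac1\varepsilon\int_s^t\mu\Big),\qquad\alpha=\int_s^t\big(k+\|x'\|+\|(x^*)'\|\big).$$
For $s\le r\le t$, Lemma 5 and (3.1) give $V(r,s)x(s)=\theta(r,s)x(r)+O(\alpha)$. Differentiating $\rho\mapsto\theta(t,\rho)\langle x^*(\rho),U(\rho,r)y\rangle$ for $y\in D(A(r))$ gives $U(t,r)^*x^*(t)=\theta(t,r)x^*(r)+O(\alpha)$. Both errors are uniform in $\varepsilon$. By (3.1),
$$\langle x^*(t),(V-U)(t,s)x(s)\rangle=\theta(t,s)\int_s^t\langle x^*,Kx\rangle\,dr+O(\alpha^2).$$
Since $|\theta|=1$, letting $\varepsilon\to0$ yields $|\int_s^t\langle x^*,Kx\rangle\,dr|\le C\alpha^2$. Divide by $t-s$ and apply Lebesgue's differentiation theorem. ∎
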